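\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{\bfseries The exact threshold for binary linear and self-orthogonal codes to meet the Griesmer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_{so}(n,k)$ be the largest minimum distance of a binary self-orthogonal $[n,k]$ code. Shi, Li, Helleseth and Kim showed that $d_{so}(n,k)$ equals a Griesmer-type bound when $n$ is large relative to $k$. We make this theorem sharp. First, for every $k\ge5$ we determine the largest integer $d_k$ for which there is no binary Griesmer code of dimension $k$ and minimum distance $d_k$. Second, for every $k\ge9$ we prove that $d_{so}(n,k)$ equals the bound for all $n>2d_k+1$ and is smaller by two at $n=2d_k+1$. The main step is a necessary and sufficient condition for the existence of a binary Griesmer code whose minimum distance is $s2^{k-1}$ minus a sum of $s+1$ distinct powers of two below $2^{k-1}$.
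\end{abstract}

\section{Introduction}

A binary linear code is self-orthogonal (SO) if it lies in its dual. Such codes are used to build designs, lattices and quantum codes, and one would like to know the largest minimum distance $d_{so}(n,k)$ of an SO $[n,k]$ code. Most work has proceeded one dimension at a time. The dimensions $k\le7$ were settled in a series of papers, see \cite{BBGO,SLK,SLHK} and their references. Kurz \cite{Kurz} recently completed $k=8$ and studied $k=9$ for minimum distances up to $64$.

For general $k$, let $g(k,d)=\sum_{i=0}^{k-1}\lceil d/2^i\rceil$ be the Griesmer bound \cite{Gr}. For even $d$, put $\tilde g(k,d)=g(k,d)$ if $4\mid d$ and $\tilde g(k,d)=g(k,d)+1$ otherwise. Let
$$\Delta(n,k)=\max\{d \text{ even}\mid \tilde g(k,d)\le n\}.$$
Shi, Li, Helleseth and Kim \cite{SLHK} proved that $d_{so}(n,k)\le\Delta(n,k)$ for $k\ge3$. For $k\ge6$, their main theorems give equality when
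\begin{equation}\label{eq-old}
n\ge \left\lceil\sqrt{2k+1/4}-5/2\right\rceil(2^k-1).
\end{equation}
This leaves the following question.

\begin{problem}\label{prob}
Given $k$, what is the largest $n$ with $d_{so}(n,k)\ne\Delta(n,k)$?
\end{problem}

The same question arises for linear codes. A code of length $g(k,d)$ is called a Griesmer code, and such codes exist for all large $d$ \cite{SS,BM}. The range (\ref{eq-old}) comes from the sufficient condition of Belov, Logachev and Sandimirov \cite{BLS}. Helleseth and van Tilborg \cite{HvT} and Helleseth \cite{H83} constructed Griesmer codes which violate that condition. In the other direction, Helleseth classified the Griesmer codes with $d\le2^{k-1}$ \cite{H81} and, in the notation (\ref{eq-d}) below, those with $p=2$ or with no two $u_i$ consecutive \cite{H84}. The shortest lengths of linear codes are known for $k\le8$ \cite{BJV}. To our knowledge, the last $d$ for which the Griesmer bound is not attained has not been determined for general $k$.

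In this paper we answer both questions. For $k\ge5$, write uniquely
$$k=\frac{(m+1)(m+4)}2+t,\qquad m\ge1,\quad 0\le t\le m+2,$$
and define
\begin{equation}\label{eq-dk}
d_k=2^{k-1}\Big(m-\sum_{\gamma\in\Gamma}2^{-\gamma}\Big),\qquad
\Gamma=\begin{cases}\{1,\dots,m+2\}\setminus\{2\},&t=0,\\ \{2,\dots,m+3\}\setminus\{m+4-t\},&t\ge1.\end{cases}
\end{equation}
Our results are the following.

\begin{itemize}
\item[(1)] When $p=s+1$ in (\ref{eq-d}), we give a necessary and sufficient condition for a binary Griesmer code to exist (Theorem \ref{thm-iff}). The new part is the necessity.
\item[(2)] A binary Griesmer code of dimension $k$ exists for every $d>d_k$, and none exists for $d=d_k$ (Theorem \ref{thm-linear}).
\item[(3)] For $k\ge9$, we have $d_{so}(n,k)=\Delta(n,k)$ for all $n>2d_k+1$, while $d_{so}(n,k)=\Delta(n,k)-2$ at $n=2d_k+1$ (Theorem \ref{thm-so}). Together with the known values for $k\le8$, this solves Problem \ref{prob}.
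\end{itemize}

Section 2 translates Griesmer codes into certain nonnegative functions, and Section 3 contains the construction. Sections 4 and 5 study the residuals and simplex subcodes of these functions. The nonexistence theorem is proved in Section 6 and applied in Section 7. Section 8 says what remains open.

\section{Preliminaries}

All codes are binary and linear. A code is doubly-even if all its weights are multiples of $4$, and such a code is SO. Given $k$ and $d$, write
\begin{equation}\label{eq-d}
d=s2^{k-1}-\sum_{i=1}^p2^{u_i-1},\qquad k>u_1>\dots>u_p\ge1,\qquad c_i=k-u_i.
\end{equation}
Then $g(k,d)=s(2^k-1)-\sum_i(2^{u_i}-1)=2d-s+p$. For a strictly increasing sequence $c=(c_1,\dots,c_p)$ of positive integers, put
$$\lambda(c)=|\{i\ge2\mid c_i=i\}|.$$

We work with a normalized form of the dual transform of a code \cite{DS,Bou}. It turns a Griesmer code into a short divisible code, and Lemma \ref{lem-basic}(2) is a form of the length restriction of Kiermaier and Kurz \cite{KK1}.

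Let $G$ be a finite vector space over $\F_2$. A {\em flat} is a coset of a subspace, which is called its {\em direction}. Flats with the same direction are {\em parallel}. Let $\mu_P$ be the uniform probability distribution on a flat $P$, and let $\delta_x=\mu_{\{x\}}$. For $\phi:G\to\mathbb R$, a subset $X\subseteq G$ and a linear form $z$, put
$$\phi(X)=\sum_{x\in X}\phi(x),\qquad \hat\phi(z)=\sum_{x\in G}\phi(x)(-1)^{z(x)}.$$
The {\em mass} of $\phi$ is $\phi(G)=\hat\phi(0)$, and the mean of $\hat\phi$ is $\phi(0)$.

Let $\M$ be the group of all $\phi$ such that $\hat\phi$ is integer-valued. It contains every $\mu_P$, since $\hat\mu_P(z)=\pm1$ if $z$ is constant on $P$ and $\hat\mu_P(z)=0$ otherwise. If $\phi\in\M$, then
\begin{equation}\label{eq-half}
2\phi1_{\{z=0\}}\in\M\quad\text{and}\quad2\phi1_{\{z=1\}}\in\M,
\end{equation}
because their transforms are $\hat\phi(\cdot)\pm\hat\phi(\cdot+z)$. The {\em projection} of $\phi\in\M$ to a quotient of $G$, obtained by summing over cosets, also has an integer-valued transform.

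\begin{lem}\label{lem-basic}
Let $\phi\in\M$ be nonnegative.
\begin{itemize}
\item[\rm(1)] If $\phi$ has mass $1$, then $\phi=\mu_P$ for a flat $P$.
\item[\rm(2)] If $\phi(0)=a+\sum_{i=1}^p2^{-c_i}$ with integers $a\ge0$ and $1\le c_1<\dots<c_p$, then $\phi$ has mass at least $a+p$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $P$ be the affine span of the support. If $z$ is not constant on $P$, then $|\hat\phi(z)|<1$, so $\hat\phi(z)=0$. Hence $\hat\phi=\hat\mu_P$.

(2) Subtracting $a\delta_0$, we may assume $a=0$ and $p\ge1$. As $\hat\phi$ has mean less than $1$, there is $y\ne0$ with $\hat\phi(y)\le0$. The restriction of $2\phi$ to $\ker y$ has mass $\hat\phi(0)+\hat\phi(y)$, which is at least $p$ by induction on $\dim G$.
\end{proof}

We call a nonnegative $\phi\in\M$ {\em tight of type} $c=(c_1,\dots,c_p)$ if $\phi(0)=\sum_i2^{-c_i}$ and $\phi$ has mass $p$.

\begin{lem}\label{lem-code}
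With the notation (\ref{eq-d}), a $[g(k,d),k,d]$ code exists if and only if there is a tight $\phi$ of type $c$ on $\F_2^k$ with $\hat\phi(y)\le s$ for all $y\ne0$. Its nonzero codewords have the weights $d+2^{k-1}\phi(x)$, $x\ne0$.
\end{lem}

\begin{proof}
Regard the columns of a generator matrix as linear forms on the messages. A Griesmer code has no zero column. Let $y\ne0$ occur $s-F(y)$ times, put $F(0)=p$, and define $\phi$ by $\hat\phi=F$. The length is $g(k,d)$ if and only if $\sum_yF(y)=\sum_i2^{u_i}$, that is, $\phi(0)=\sum_i2^{-c_i}$. In that case, if the message $x\ne0$ gives a codeword of weight $W$, then
$$2^k\phi(x)=\sum_i2^{u_i}-2(s2^{k-1}-W)=2(W-d).$$
Both directions follow.
\end{proof}

\begin{lem}\label{lem-tight}
Let $\phi\ne0$ be tight of type $(c_1,\dots,c_p)$.
\begin{itemize}
\item[\rm(1)] We have $\hat\phi\ge0$, and $\phi(x)\le\phi(0)$ for all $x$.
\item[\rm(2)] For $x\ne0$ there is $y$ with $\hat\phi(y)=0$ and $y(x)=1$. If $c_1\ge2$, there is also $y$ with $\hat\phi(y)=0$ and $y(x)=0$.
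\item[\rm(3)] If $W\ne0$ is a subspace and $\phi\ge\mu_W$ on $W\setminus\{0\}$, then $\dim W$ is one of the $c_i$, and $\phi-\mu_W$ is tight with this entry deleted from the type.
\item[\rm(4)] There is no flat $P\not\ni0$ with $\phi\ge\mu_P$.
\item[\rm(5)] Let $Q_1,\dots,Q_q\ne P$ be cosets of a subspace $P$, repetitions allowed, with $\phi\ge\frac14\sum_i\mu_{Q_i}$. Then $q\le5$, and $Q_1+\dots+Q_5=P$ if $q=5$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Lemma \ref{lem-basic}(2) for $2\phi1_{\{z=0\}}$ gives $p+\hat\phi(z)\ge p$. The second claim follows by Fourier inversion.

(2) The means of $\hat\phi$ over $y(x)=1$ and over $y(x)=0$ are $\phi(0)-\phi(x)$ and $\phi(0)+\phi(x)\le2\phi(0)$. In the stated cases they are less than $1$.

(3) By (1), $\phi-\mu_W$ is nonnegative, and its mass is $p-1$. If $\dim W$ were not one of the $c_i$, its value at $0$ would have at least $p$ nonzero binary digits, against Lemma \ref{lem-basic}(2).

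(4) Apply Lemma \ref{lem-basic}(2) to $\phi-\mu_P$.

(5) Let $Q=Q_1+\dots+Q_5$. A sum of five signs is congruent to their product modulo $4$. So $\phi-\frac14\sum_{i\le5}\mu_{Q_i}+\frac14\mu_Q$ is a nonnegative element of $\M$ of mass $p-1$. Its value at $0$ cannot be $\phi(0)$, so $Q=P$. If $q\ge6$, any five of the cosets have sum $P$. Then they are all equal, and hence equal to $P$, which is excluded.
\end{proof}

\section{Binary SO Griesmer codes from polynomials}

For $\lambda(c)=0$, the next theorem and the use of irreducible polynomials are due to Belov, Logachev and Sandimirov \cite{BLS}. Codes with $\lambda(c)>0$ occur in \cite{HvT,H83}, and the whole statement may be contained in \cite{H83}. We claim no novelty for it and give a short proof of the form we need.

\begin{theorem}\label{thm-exist}
With the notation (\ref{eq-d}), suppose that $p\le s$, or that $p>s$ and
$$k\le c_1+\dots+c_{s+1}+\lambda(c).$$
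Then there is a $[g(k,d),k,d]$ code. If $k\ge3$ and $4\mid d$, it can be taken doubly-even.
\end{theorem}

\begin{proof}
Identify the linear forms with the polynomials in $\F_2[X]$ of degree less than $k$. Let $f_i$ be irreducible of degree $c_i$, and let $U_i$ be the subspace of its multiples. If $p\le s$ or $\lambda(c)=0$, take $\phi=\sum_i\mu_{U_i^\perp}$. Then $\hat\phi(y)$ counts the $f_i$ dividing $y$, so it is at most $s$ for $y\ne0$.

Otherwise let $\ell=\lambda(c)+1\ge2$, so that $c_j=j$ for $j\le\ell$, and put $\Sigma=c_1+\dots+c_{s+1}>k-\ell$. If $s=1$, then $k\le\ell+2$ and $d\le2$, and the $[k,k,1]$ or $[k+1,k,2]$ code will do. Let $s\ge2$. For $1\le j\le\ell$, let $H_j$ consist of the polynomials of degree less than $k-\ell+j$. The flats
$$A_1=(H_1\cap U_1)^\perp,\qquad A_j=(H_{j-1}\cap U_j)^\perp\setminus(H_j\cap U_j)^\perp\quad(2\le j\le\ell)$$
have $2^\ell$ points each. Put
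$$\phi=\delta_0-\mu_{H_1^\perp}+\sum_{j\le\ell}\mu_{A_j}+\sum_{j>\ell}\mu_{U_j^\perp}.$$
This function has mass $p$, and $\phi(0)=\sum_i2^{-c_i}$. The space $H_1^\perp$ has $2^{\ell-1}$ points and lies in $A_1$. Each of its nonzero points also lies in some $H_{j-1}^\perp\setminus H_j^\perp$, and this set lies in $A_j$ because $H_j=H_{j-1}+(H_j\cap U_j)$. So $\phi\ge0$, and $\phi$ is tight.

If $0\ne y\in H_1$, then $\hat\phi(y)$ counts the $f_i$ dividing $y$, and $\deg y<\Sigma$ gives $\hat\phi(y)\le s$. If $y\in H_j\setminus H_{j-1}$ with $j\ge2$, then $\hat\phi(y)\le1+|\{i>j\mid f_i\text{ divides }y\}|$. So $\hat\phi(y)>s$ would give
$$k-\ell+j-1=\deg y\ge c_{j+1}+\dots+c_{j+s}\ge\Sigma-1+(j-1)s\ge k-\ell+(j-1)s,$$
which is false. Thus Lemma \ref{lem-code} applies. In both constructions $2^{k-1}\phi(x)$ is a multiple of $2^{u_p-1}$ (and is zero if $p=0$), which gives the last claim.
\end{proof}

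\section{Residuals of tight functions}

In Sections 4 to 6, $\phi$ is tight of type $(c_1,\dots,c_p)$ with $p\ge1$. Let $\spn\phi$ be the linear span of its support. Our aim is to bound the {\em excess}
$$e(\phi)=\dim\spn\phi-(c_1+\dots+c_p).$$
We also put $e(0)=0$.

A {\em word} of $\phi$ is a linear form $z$ on $\spn\phi$. It is determined by its support $[z]=\{x\mid\phi(x)>0,\ z(x)=1\}$, and we call two words disjoint if their supports are. The {\em size} of a set $X$ is $2\phi(X)$. The {\em weight} $w(z)$ is the size of $[z]$, so $w(z)=p-\hat\phi(z)\in\{0,\dots,p\}$. A word of weight $1$ is a {\em root}, and a word of weight $p$ is {\em full}. Full words exist by Lemma \ref{lem-tight}(2).

By (\ref{eq-half}) and Lemma \ref{lem-basic}(1), the support of a root is a flat on which $\phi$ is constant. Likewise $4\phi1_{[z]\cap[z']}\in\M$, so the size of $[z]\cap[z']$ is a multiple of $\frac12$, and this set is a flat if its size is $\frac12$.

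Let $\eps=1$ if $c_1=1$, and $\eps=0$ otherwise. The {\em residual} of $\phi$ at a full word $v$ is
$$\phi_v=2\phi1_{\{v=0\}}-\eps\delta_0.$$
It is tight of mass $p-\eps$, and its type consists of the nonzero numbers $c_i-1$. Restriction $z\mapsto\bar z$ maps the words of $\phi$ onto those of $\phi_v$, with kernel $Z(v)=\{z\mid[z]\subseteq[v]\}$. We write $Z_\phi(v)$ if the function must be named. Measuring $w(\bar z)$ with $\phi_v$, we have
\begin{align}
w(z)+w(z+v)&=p+w(\bar z),\label{eq-w}\\
e(\phi)&=e(\phi_v)+\dim Z(v)-p.\label{eq-e}
\end{align}
So we look for full words $v$ with $Z(v)$ small.

Call two words {\em orthogonal}, written $z\perp z'$, if $2\phi1_{[z]\cap[z']}\in\M$.

\begin{lem}\label{lem-orth}
\begin{itemize}
\item[\rm(1)] The words orthogonal to $z$ form a subspace containing $z$ and all words disjoint from $z$. A word is orthogonal to a root $r$ if and only if it is constant on $[r]$.
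\item[\rm(2)] If $z\perp z'$, or if $[z]\cap[z']\cap[v]=\emptyset$, then $\bar z\perp\bar z'$ as words of $\phi_v$.
\end{itemize}
\end{lem}

\begin{proof}
The first claim follows from (\ref{eq-half}) and $1_{[z'+z'']}=1_{[z']}+1_{[z'']}-2\cdot1_{[z']}1_{[z'']}$. A word which is not constant on $[r]$ meets it in a set of size $\frac12$, and no element of $\M$ has mass $\frac12$. For (2), the function to be tested is $4\phi1_{[z]\cap[z']}1_{\{v=0\}}$. It lies in $\M$ by (\ref{eq-half}) in the first case, and it equals $4\phi1_{[z]\cap[z']}$ in the second.
\end{proof}

A space of words is {\em anisotropic} if no two distinct nonzero words in it are orthogonal. It is a {\em simplex} if all its nonzero words are roots. Two distinct roots of a simplex meet in a set of size $\frac12$, so a simplex is anisotropic. A {\em quartet} for a full word $y$ consists of distinct parallel flats $Q_1,\dots,Q_4$ such that each union $Q_i\cup Q_l$ $(i\ne l)$ is the support of a root $r_{il}$, and $y$ is $1$ on $Q_1,Q_2,Q_3$ and $0$ on $Q_4$.

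Fix a full word $v$ with $\phi_v\ne0$, and a full word $\bar y$ of $\phi_v$. A {\em lift} of $\bar y$ is a full word $y$ of $\phi$ which restricts to $\bar y$. Restriction maps $Z(y)$ into $Z(\bar y)$. We denote its kernel by $K(y)$ and its image by $I(y)$.

\begin{lem}\label{lem-lift}
Lifts exist. Let $y$ be one. Then $0\le w(z)-w(\bar z)\le\eps$ for $z\in Z(y)$, and the following hold.
\begin{itemize}
\item[\rm(1)] If $c_1\ge2$, then $K(y)=0$, the word $y+v$ is a lift, and $I(y)\perp I(y+v)$.
\item[\rm(2)] If $c_1=1$, then $K(y)$ is a simplex. For $0\ne r\in K(y)$, the word $y^r=y+v+r$ is a lift with $[y]\cap[y^r]\cap[v]=[r]$. If $z\in Z(y)$ is disjoint from $r$, then $w(z)=w(\bar z)$ and $\bar z\perp I(y^r)$.
\item[\rm(3)] If in (2) both $K(y)$ and $K(y^r)$ have dimension at least $2$, then both have dimension $2$, $I(y)\perp I(y^r)$, and $y$ has a quartet.
\end{itemize}
\end{lem}

\begin{proof}
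By (\ref{eq-w}), any preimage $y$ of $\bar y$ has $w(y)+w(y+v)=2p-\eps$. So one of $y,y+v$ is full, and both are if $\eps=0$. Let $y$ be a lift and $z\in Z(y)$. The words $v$ and $z+v$ have the same restriction to $\phi_y$, so (\ref{eq-w}) at $y$ gives
$$w(z+v)+w(z+v+y)=w(v)+w(v+y)=2p-\eps.$$
Hence $w(z)-w(\bar z)=p-w(z+v)$ lies between $0$ and $\eps$. Taking $\bar z=0$ gives the claims on $K(y)$ in (1) and (2). The rest of (1) is Lemma \ref{lem-orth}(2).

In (2), $r$ is disjoint from $y+v$, which has weight $p-1$. So $y^r$ is full, and $[y^r]\cap[v]=([v]\setminus[y])\cup[r]$. If $z$ is disjoint from $r$, then $w(z)+1=w(z+r)\le w(\bar z)+1$, and Lemma \ref{lem-orth}(2) gives the orthogonality.

For (3), take $r'\in K(y^r)\setminus\{0,r\}$. The flats $Q_1=[r]\cap[r']$, $Q_2=[r]\setminus[r']$ and $Q_4=[r']\setminus[r]$ are parallel, and $y$ vanishes on $Q_4$. So every word of $Z(y)$ is constant on $Q_1$ and on $Q_2$. Each nonzero word of $K(y)$ meets $[r]$. Thus taking these two values is an injection $K(y)\to\F_2^2$, hence a bijection. By symmetry $\dim K(y^r)=2$. Every word of $Z(y)$ is congruent modulo $K(y)$ to one disjoint from $r$, so $I(y)\perp I(y^r)$. Finally, $Q_3=[r'']\setminus[r]$ with $r''\in K(y)\setminus\{0,r\}$ completes a quartet.
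\end{proof}

For a space $Z$ of words, let $h(Z)$ be the least codimension of an anisotropic subspace. Define $h_2(Z)$ in the same way, allowing only subspaces of dimension at most $2$. Thus $h(Z)\le h_2(Z)$ and $\dim Z\le h_2(Z)+2$. Two orthogonal subspaces cannot both meet an anisotropic space in dimension at least $2$. Therefore
\begin{equation}\label{eq-gain}
\min\{\dim I,\dim I'\}\le h(Z)+1\quad\text{if }I,I'\subseteq Z\text{ and }I\perp I'.
\end{equation}
Let $\zeta(\phi)$, $h(\phi)$ and $h_2(\phi)$ be the minima of $\dim Z(y)$, $h(Z(y))$ and $h_2(Z(y))$ over all full words $y$.

\begin{lem}\label{lem-h}
Let $v$ be full with $\phi_v\ne0$. Then every lift $y$ of a full word $\bar y$ satisfies $h(Z(y))\le h(Z(\bar y))+\dim K(y)$, and $h(\phi)\le h(\phi_v)+\eps$. The same holds for $h_2$. If $c_1\ge2$, then $\zeta(\phi)\le h(\phi_v)+1$. Consequently, for every $\phi$,
$$h(\phi)\le h_2(\phi)\le p-1\quad\text{and}\quad\zeta(\phi)\le p+\eps.$$
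\end{lem}

\begin{proof}
If $N\subseteq Z(\bar y)$ is anisotropic, then by Lemma \ref{lem-orth}(2) so is any subspace of $Z(y)$ mapping isomorphically onto $N\cap I(y)$. This gives the first inequality. It also gives the second, if we choose $\bar y$ optimally and some lift has $\dim K(y)\le\eps$. Otherwise Lemma \ref{lem-lift}(3) applies. By (\ref{eq-gain}) there is then a lift for which the $2$-dimensional simplex $K(y)$ has codimension at most $h(Z(\bar y))+1$. Both arguments apply to $h_2$. The bound for $c_1\ge2$ follows from Lemma \ref{lem-lift}(1) and (\ref{eq-gain}). If $p=1$, then $Z(y)=\{0,y\}$, so the last line follows by induction on $\sum_ic_i$.
\end{proof}

\section{Simplex subcodes of tight functions}

We now show that $\zeta(\phi)=p+1$ forces a punctured flat into the support of $\phi$. The spaces spanned by roots were classified by Kiermaier and Kurz \cite{KK2}, and the exchange of flats in Lemma \ref{lem-pointed} is a variant of the switching in \cite{HHKKW}. We prove all that we use.

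\begin{lem}\label{lem-flat}
Let $S$ be a simplex of dimension $j\ge2$. There is a flat $A$ such that the common zeros of $S$ in $A$ form a flat $A_0$ of codimension $j$, the union of the supports of the words of $S$ is $A\setminus A_0$, and $\phi=\mu_A$ on $A\setminus A_0$. If $j=2$ and a root $r$ of $\phi$ is not constant on $A_0$, then $[r]=\{x\in A\mid r(x)=1\}$.
\end{lem}

\begin{proof}
Evaluation maps the support of $\phi$ to the dual space $S^*$. Let $P_\xi$ be the fibre over $\xi\ne0$. As $\hat\phi=p-1$ on $S\setminus\{0\}$, we have $\phi(P_\xi)=2^{-j}$. For $0\ne z\in S$, the flat $[z]$ is the union of the $P_\xi$ with $\xi(z)=1$. So these $P_\xi$ are parallel flats depending affinely on $\xi$. Any two nonzero $\xi$ satisfy a common equation $\xi(z)=1$, so all $P_\xi$ are parallel. For independent $\xi,\eta,\eta'$, the four points $\eta,\eta+\xi,\eta',\eta'+\xi$ satisfy such an equation as well. It follows that the coset $A_0=P_\xi+P_\eta+P_{\xi+\eta}$ is the same for all distinct nonzero $\xi,\eta$. Hence $A=A_0\cup\bigcup_\xi P_\xi$ is the required flat.

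In the last claim, the flat $[r]$ contains half of each of the three $P_\xi$. So it contains their affine span $\{x\in A\mid r(x)=1\}$. Since $\phi$ is constant on $[r]$, this span already has size $1$.
\end{proof}

We call a simplex of dimension at least $2$ {\em affine} if $0\notin A$, and {\em pointed} if it is affine and $A_0$ is a single point. A simplex of dimension at least $2$ inside some $Z(y)$ is affine, since $y=1$ on $A$. For a pointed simplex, $\phi$ vanishes at every nonzero vector in the direction of $A$, since such a vector is neither in $A$ nor a common zero of $S$.

\begin{example}
Let $x_1,\dots,x_5$ span $\F_2^4$ and have sum zero. Then $\frac34\delta_0+\frac14\sum_i\delta_{x_i}$ is tight of type $(1,2)$ and excess $1$. The roots are supported on pairs and the full words on quadruples, so $\zeta=3$. Any three of the points support a pointed simplex.
\end{example}

\begin{lem}\label{lem-heavy}
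Let $\theta$ be tight of mass $q$ with $\theta(0)<\frac12$. Suppose that $\theta(a)\ge\frac12-2^{-j}$ for some $a\ne0$ and $j\ge2$. Then $\theta$ has a full word $y$ with $y(a)=1$ and $\dim Z(y)\le q+2-j$.
\end{lem}

\begin{proof}
Take a full word $v$ with $v(a)=0$. By Lemma \ref{lem-tight}(3), $\theta_v=\mu_{\{0,a\}}+\tau$, where $\tau$ is tight of mass $q-1$, $\tau(0)<\frac12$ and $\tau(a)\ge\frac12-2^{1-j}$. A word $y$ is full for $\theta_v$ if and only if $y(a)=1$ and $y$ is full for $\tau$. If moreover $a\in\spn\tau$, then $Z_{\theta_v}(y)=Z_\tau(y)$. By Lemma \ref{lem-lift}(1), it suffices to prove $\zeta(\theta_v)\le q+2-j$. For $j\ge3$ this follows by induction on $j$, applied to $\tau$.

Let $j=2$. The case $q=1$ is clear, so let $q\ge2$. If $a\notin\spn\tau$, then $\zeta(\theta_v)=\zeta(\tau)+1\le q$ by Lemma \ref{lem-h}. Otherwise take a full word $v'$ of $\tau$ with $v'(a)=1$. Since $\zeta(\tau_{v'})\le q$, Lemma \ref{lem-lift}(1) gives full words $y$ and $y+v'$ of $\tau$ whose spaces $Z_\tau$ have dimension at most $q$. One of them is $1$ at $a$.
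\end{proof}

\begin{lem}\label{lem-pointed}
Let $S$ be a pointed simplex of dimension $j$ with $A_0=\{a\}$, and let $\theta=\phi-\mu_A+\frac12\delta_a-\frac12\delta_0$.
\begin{itemize}
\item[\rm(1)] We have $(c_1,c_2)=(1,2)$. The function $\theta$ is tight of type $(c_2,\dots,c_p)$, with $\theta(a)\ge\frac12-2^{-j}$ and $e(\phi)=e(\theta)+j-1$.
\item[\rm(2)] There is a full word $y$ of $\phi$ with $S\subseteq Z(y)$ and $\dim Z(y)\le p+1$.
\item[\rm(3)] Let $j\ge3$, let $0\ne r\in S$, and let $y$ be a full word of $\theta$ with $y(a)=0$. Then $y+r$ is full for $\phi$, and $Z_\phi(y+r)=Z_\theta(y)\oplus\spn r$. The words of $Z_\theta(y)$ vanish on $A$.
\end{itemize}
Here the words of $\theta$ are extended to words of $\phi$ which are constant on $A$.
\end{lem}

\begin{proof}
The function $\phi-\mu_A+\delta_a$ is tight of the same type as $\phi$, and its value at $a$ is at least $1-2^{-j}\ge\frac34$. Lemma \ref{lem-tight}(1) gives $(c_1,c_2)=(1,2)$, and Lemma \ref{lem-tight}(3) with $W=\{0,a\}$ shows that $\theta$ is tight. Since $S$ vanishes on $\spn\theta$, the space $\spn\phi$ is the direct sum of $\spn\theta$ and the direction of $A$. This proves (1) and justifies the extension of words. The weights are related by
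$$w_\phi(z)=w_\theta(z)-z(a)+2\mu_A(\{z=1\}).$$
So the word $y$ given by Lemma \ref{lem-heavy} is full for $\phi$, and $Z_\phi(y)=Z_\theta(y)\oplus S$. This proves (2).

In (3), the same formula shows that $y+r$ is full. A word of $Z_\phi(y+r)$ vanishes on $\{x\in A\mid r(x)=0\}\setminus\{a\}$, and hence at $a$, because $j\ge3$. So it agrees on $A$ with $0$ or $r$. A word of $Z_\theta(y)$ vanishes at $a$ because $\theta(a)>0$. The claim follows.
\end{proof}

\begin{lem}\label{lem-affine}
Suppose that $h_2(\phi)=p-1$, and let $S$ be an affine simplex of dimension $j$.
\begin{itemize}
\item[\rm(1)] There is a full word $y$ with $S\subseteq Z(y)$ and $\dim Z(y)\le p+1$.
\item[\rm(2)] If $c_1=1$ and $S$ is not pointed, then for some full word $y$ the space $Z(y)$ contains a simplex of codimension at most $p-j$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $\dim A_0$. The pointed case is Lemma \ref{lem-pointed}(2). Otherwise take a full word $v$ which is not constant on $A_0$. Then $S$ restricts to an affine simplex $S'$ of $\phi_v$ of dimension $j$, with flat $A'=A\cap\ker v$. By Lemma \ref{lem-h}, $\phi_v$ inherits the hypothesis on $h_2$. So it has a full word $\bar y$ with $S'\subseteq Z(\bar y)$ and $\dim Z(\bar y)\le p+1-\eps$.

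A lift $y$ is $1$ on $A'$, so it is constant on the parallel flat $A''=A\setminus A'$. If it is $1$ there, then $S\subseteq Z(y)$. If it is $0$ there, then every word of $Z(y)$ vanishes on $A''\setminus A_0$, hence on $A''$, and so is constant on $A'$. In that case $I(y)\cap S'=0$. If $c_1\ge2$, one of the lifts $y,y+v$ is of the first kind, which proves (1).

Let $c_1=1$. For a lift of the second kind, $K(y)$ has codimension at most $p-j\le p-2$ in $Z(y)$. Since $h_2(\phi)=p-1$, every lift with $\dim K(y)\le2$ is therefore of the first kind and has $S'\subseteq I(y)$. This rules out Lemma \ref{lem-lift}(3). So some lift has $\dim K(y)\le1$, and it satisfies (1).

If there is a lift of the second kind, it satisfies (2). Otherwise take $y$ as in (1). If $K(y)=\{0,r\}$ with $r\ne0$, then $r=y+y^r+v$ agrees with $v$ on $A$. So $r$ meets every root of $S$ in a set of size $\frac12$. Hence $S\oplus K(y)$ is a simplex, as it also is when $K(y)=0$. Its codimension is at most $p-j$.
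\end{proof}

\begin{prop}\label{prop-pointed}
If $\phi$ has no pointed simplex, then $\zeta(\phi)\le p$.
\end{prop}

\begin{proof}
We use induction on $p$. Suppose that $\zeta(\phi)=p+1$. Then $c_1=1$, $p\ge2$ and $h_2(\phi)=p-1$. By Lemma \ref{lem-affine}(2), any affine simplex would give one of larger dimension. So $\phi$ has no affine simplex, and all spaces $K(y)$ have dimension at most $1$.

Take a full word $v$. Then $\zeta(\phi_v)\ge p$, so by induction $\phi_v$ has a pointed simplex. By Lemma \ref{lem-pointed}(2), it has a full word $\bar y$ such that $\dim Z(\bar y)\le p$ and $Z(\bar y)$ contains a $2$-dimensional simplex $S'$. The words of $S'$ are supported on three cosets $Q_1,Q_2,Q_3$ of a subspace $P$, each of size $\frac14$ for $\phi$. Every lift $y$ has $\dim K(y)=1$ and $I(y)=Z(\bar y)$. Fix one, with $K(y)=\{0,r\}$.

Let $z_1,z_2,z_3=z_1+z_2\in Z(y)$ restrict to the three roots of $S'$. No $z_i$ is constant on $[r]$, since otherwise Lemma \ref{lem-lift}(2), applied to $z_i$ or $z_i+r$, gives $\bar z_i\perp S'$. No $z_i$ is a root, since otherwise $\spn{z_i,r}$ is an affine simplex. So $w(z_i)=2$.

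Take $z\in Z(y^r)$ with $\bar z=\bar z_2$. The set $[z_1]\cap[z]$ consists of one $Q_i$ and a subset of $[r]$ of size at most $\frac12$. So it has size $\frac12$ and is a flat, which $v$ cuts into two cosets of $P$. Hence $[r]$ is a union of four cosets of $P$.

The three pairwise intersections of $[z_1],[z_2],[z_3]$ are disjoint and have size $1$. Each is a disjoint union $X_i=Q_i\cup Q_i'\cup R_i$, where $Q_i'$ is a coset of $P$ in $[r]$ and $R_i\subseteq([y]\cap[v])\setminus[r]$. Since $4\phi1_{X_i}-\mu_{Q_i\cup Q_i'}\in\M$ is nonnegative of mass $1$, the set $R_i$ is a flat. The full word $y^r$ vanishes on it, so
\begin{equation}\label{eq-R}
\phi_{y^r}\ge\tfrac12(\mu_{R_1}+\mu_{R_2}+\mu_{R_3}).
\end{equation}
Let $U_i$ and $H_i$ be the spaces of words constant on $R_i$ and on $Q_i\cup Q_i'$, respectively. The $H_i$ are hyperplanes of the space $P^\perp$ of words vanishing on $P$. For $i\ne l$, the set $X_i\cup X_l$ is the support of a word. So $2\phi1_{X_i\cup X_l}\in\M$, which means that the symmetric differences $U_i\triangle U_l$ and $H_i\triangle H_l$ agree.

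If $U_i=U_l$, then $R_i\cup R_l$ is a flat, and (\ref{eq-R}) contradicts Lemma \ref{lem-tight}(4). So $U_i\triangle U_l$ is the complement of a hyperplane in $P^\perp$. It spans $U_i+U_l$, so $U_i+U_l=P^\perp$. The densities $\alpha,\beta$ of $U_i,U_l$ in $P^\perp$ then satisfy $\alpha+\beta-2\alpha\beta=\frac12$. Thus one of the two spaces is a hyperplane of $P^\perp$, and the indicator of the other is an affine function on $P^\perp$. Both therefore have index at most $2$. Hence each $R_i$ consists of one or two cosets of $P$, and (\ref{eq-R}) contradicts Lemma \ref{lem-tight}(5) with $q=6$.
\end{proof}

\section{The nonexistence of some binary Griesmer codes}

By (\ref{eq-e}) and Lemma \ref{lem-h}, the excess is at most one more than that of a suitable residual. The next proposition shows that any excess gained in this way is lost when $c_1\ge2$. Part (b) is what makes the induction work.

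\begin{prop}\label{prop-main}
Let $e=e(\phi)$.
\begin{itemize}
\item[\rm(a)] If $e\ge1$, then $p\ge2$ and $(c_1,c_2)=(1,2)$.
\item[\rm(b)] We have $h(\phi)\le p-e$. If equality holds, then one of the following is true.
\begin{itemize}
\item[\rm(E1)] There is a pointed simplex of dimension $e+1$.
\item[\rm(E2)] We have $e=2$, and some full word $y$ with $\dim Z(y)\le p$ has a quartet.
\end{itemize}
\end{itemize}
\end{prop}

\begin{proof}
Note first that in both (E1) and (E2), some $Z(y)$ contains a simplex of dimension at least $2$ and codimension at most $p-e$. In (E1) it is the pointed simplex, by Lemma \ref{lem-pointed}(2). In (E2) it is $\spn{r_{12},r_{13}}$.

We use induction on $\sum_ic_i$. If $e\le0$, then Lemma \ref{lem-h} gives $h(\phi)<p-e$. So let $e\ge1$. Then $p\ge2$ by Lemma \ref{lem-basic}(1). If $\phi$ has a pointed simplex of dimension $j$, then Lemma \ref{lem-pointed} and (a) for $\theta$ give $(c_1,c_2)=(1,2)$, $e\le j-1$ and $h(\phi)\le p+1-j$. Both claims follow.

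From now on $\phi$ has no pointed simplex, so $\zeta=\zeta(\phi)\le p$. Choose a full word $v$ with $\dim Z(v)=\zeta$, and put $\phi'=\phi_v$. By (\ref{eq-e}),
$$e'=e(\phi')=e+p-\zeta\ge e.$$

{\bf Claim.} {\em Suppose that $\phi$ has a $2$-dimensional simplex $T$ whose flat $A_0$ is a subspace of dimension $i\ge1$, with $\phi=0$ on $A_0\setminus\{0\}$. Let $y$ be a full word not vanishing on $A_0$. Then $e(\phi_y)\le i-1$. If $i=1$, then also $\zeta(\phi_y)\le p-\eps$.}

To see this, project $\phi_y$ along $A_0\cap\ker y$. The result $\psi$ is tight of the same type, and $e(\phi_y)\le e(\psi)+i-1$. The image $L$ of $A\cap\ker y$ is a $2$-dimensional subspace with $\psi=\frac14$ on $L\setminus\{0\}$. By Lemma \ref{lem-tight}(3), $\tau=\psi-\mu_L$ is tight and $2$ does not occur in its type. Since $T$ vanishes on $\spn\tau$, we have $\spn\psi=L\oplus\spn\tau$. So $e(\psi)=e(\tau)\le0$ by (a). If $\tau=0$, then $\zeta(\psi)=1$. Otherwise $\zeta(\psi)=1+\zeta(\tau)\le p-\eps$ by Lemma \ref{lem-pointed}(1) and Proposition \ref{prop-pointed}. This proves the claim.

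\medskip
{\bf Case 1:} $c_1=1$. By (a) for $\phi'$ we have $c_2=2$, which proves (a). By Lemma \ref{lem-h} and (b) for $\phi'$,
$$h(\phi)\le h(\phi')+1\le p-e'\le p-e.$$
Suppose that $h(\phi)=p-e$. Then $e'=e$, $\zeta=p$, and $\phi'$ satisfies (E1) or (E2). Let $S'\subseteq Z(\bar y)$ be the corresponding simplex of codimension at most $p-1-e$.

Let $y$ be any lift. The preimage of $S'$ in $Z(y)$ has codimension less than $h(\phi)$, so it contains two distinct nonzero orthogonal words. Their restrictions are orthogonal in $S'$, so one of the two words, or their sum, lies in $K(y)$. As $K(y)$ is anisotropic, we obtain $0\ne r\in K(y)$ and $z\in Z(y)$ with $z\perp r$ and $0\ne\bar z\in S'$. Adding $r$ if necessary, we make $z$ disjoint from $r$. By Lemma \ref{lem-lift}(2), $z$ is a root and $I(y^r)\cap S'\subseteq\spn{\bar z}$.

In particular $I(y)\cap S'\ne0$ for every lift, so $I(y^r)\cap S'$ has dimension $1$. Starting again from the lift $y^r$, we may assume that
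$$I(y)\cap S'=I(y^r)\cap S'=\spn{\bar z}.$$
Then $I(y)$ and $I(y^r)$ have dimension at most $p-e$. Since $\zeta=p$, both $K(y)$ and $K(y^r)$ have dimension at least $e$. If $e\ge2$, Lemma \ref{lem-lift}(3) gives (E2).

It remains to exclude $e=1$. Here $h(\phi)=h_2(\phi)=p-1$, so $\phi$ has no affine simplex by Lemma \ref{lem-affine}(2). Thus all kernels have dimension at most $1$, and $K(y^r)=\{0,r\}$. The argument above, applied to $y^r$, gives a root $z'\in Z(y^r)$ disjoint from $r$ with $\bar z'=\bar z$. Then $[z]\cap[z']=[\bar z]$, so $T=\spn{z,z'}$ is a simplex. It is not affine, so its flat $A_0$ is the direction of $[\bar z]$. As $S'$ is pointed of dimension $2$, we have $A_0=\{0,x\}$ with $\phi(x)=0$.

Take a full word $v^*$ with $v^*(x)=1$. By the claim, $\phi_{v^*}$ has a full word whose space $Z$ has dimension at most $p-1$. Since $\zeta=p$, each of its lifts $y^*$ has $\dim Z(y^*)=p$ and a kernel spanned by a root $r^*$. So $e(\phi_{y^*})=1$, and the claim gives $y^*(x)=0$. The same holds for the lift $y^*+v^*+r^*$, so $r^*(x)=1$. By Lemma \ref{lem-flat} we get $x\in[r^*]$, against $\phi(x)=0$.

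\medskip
{\bf Case 2:} $c_1\ge2$. We must derive a contradiction. By Lemma \ref{lem-h} and (b) for $\phi'$,
$$\zeta\le h(\phi')+1\le p-e'+1=\zeta+1-e.$$
So $e=1$, $p-e'=\zeta-1$, and $\phi'$ satisfies (E1) or (E2).

Let $\bar y$ be any full word of $\phi'$ such that $Z(\bar y)$ contains a simplex $S'$ of dimension at least $2$ and codimension at most $\zeta-1$. Let $y$ be a lift. The orthogonal spaces $I(y)$ and $I(y+v)$ have dimension at least $\zeta$. So both meet $S'$ nontrivially, and they must meet it in the same space $\{0,b\}$. Both lie in
$$I=\{u\in Z(\bar y)\mid u\perp b\},$$
which has dimension at most $\zeta$. Hence both equal $I$. Each $u\in I$ thus has preimages $u^+\in Z(y)$ and $u^-\in Z(y+v)$ of weight $w(u)$. Their supports meet exactly in $[u]$, which has size $w(u)/2$ for $\phi$. Since $\dim Z(v)=\zeta$, we conclude that
\begin{equation}\label{eq-iso}
u\mapsto u^++u^-\text{ is a weight-preserving isomorphism }I\to Z(v).
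\end{equation}

{\em Suppose that $\phi'$ satisfies} (E1). Take for $S'$ the pointed simplex, of dimension $j=e'+1=p+2-\zeta$. The direction $P$ of $[b]$ has dimension $j-1$, and $\phi=0$ on $P\setminus\{0\}$. The flat $A_0$ of the simplex $T=\spn{b^+,b^-}$ is a coset of $P$. If $A_0\ne P$, then the projection of $\phi$ along $P$ is tight of the same type and has a pointed simplex, against $c_1\ge2$. So $A_0=P$, and the claim and (\ref{eq-e}) give
\begin{equation}\label{eq-big}
\dim Z(y^*)\ge\zeta+1\quad\text{for every full word $y^*$ not vanishing on }P.
\end{equation}

If $j=2$, then $\zeta=p$. Take a full word $v^*$ not vanishing on $P$. By the claim and Lemma \ref{lem-lift}(1), there are full words $y^*$ and $y^*+v^*$ whose spaces $Z$ have dimension at most $p$. One of them violates (\ref{eq-big}).

If $j\ge3$, let $\theta$ and $a$ come from Lemma \ref{lem-pointed} for $\phi'$. Then $\theta$ has mass $p-1$ and excess $0$. By Lemma \ref{lem-heavy} and (\ref{eq-e}), it has a full word $v'$ with $v'(a)=1$ and $e(\theta_{v'})\ge j-2$. By (b), $h(\theta_{v'})\le p+1-j=\zeta-1$. Choosing between two lifts which differ by $v'$, we obtain from Lemma \ref{lem-h} a full word $y_0$ of $\theta$ with
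$$y_0(a)=0\quad\text{and}\quad h(Z_\theta(y_0))\le\zeta-1.$$
Take $r\in S'\setminus\{0,b\}$. By Lemma \ref{lem-pointed}(3), $y_0+r$ is a full word of $\phi'$ with space $Z_\theta(y_0)\oplus\spn r$. The root $r$ is orthogonal to this whole space, and orthogonality in $Z_\theta(y_0)$ is the same for $\theta$ and $\phi'$.

Let $y^*$ and $y^*+v$ be lifts of $y_0+r$. They do not vanish on $P$, since $r$ is not constant on $[b]$. Neither $I(y^*)$ nor $I(y^*+v)$ contains $r$. Indeed, a preimage would be a root which is not constant on $A_0=P$, and by Lemma \ref{lem-flat} its support would meet $P\setminus\{0\}$. So the two images project injectively onto orthogonal subspaces of $Z_\theta(y_0)$. By (\ref{eq-gain}), one of them has dimension at most $\zeta$. This again contradicts (\ref{eq-big}).

{\em Suppose that $\phi'$ satisfies} (E2), with a full word $\bar y_4$ and a quartet $Q_1,\dots,Q_4$. Then $\zeta=p-1$. For $i\le3$ put $\bar y_i=\bar y_4+r_{i4}$. This word is full, and exchanging the values on $Q_i$ and $Q_4$ maps $Z(\bar y_4)$ onto $Z(\bar y_i)$. So for each $i\le4$ the discussion above applies to $\bar y_i$, with the simplex supported on the three flats other than $Q_i$. It gives a lift $y_i$, a root $b_i$, a space $I_i$, and the inverse $\sigma_i:Z(v)\to I_i$ of (\ref{eq-iso}). Note that $y_i$ halves the support of every root of $Z(v)$. Put $Q_5=Q_1+\dots+Q_4$. We show that for distinct $i,l,q\le4$,
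\begin{equation}\label{eq-five}
\sigma_i(\rho)=r_{lq}\ \Longrightarrow\ [\sigma_l(\rho)]=Q_q\cup Q_5\ \text{ and }\ Q_5\notin\{Q_1,\dots,Q_4\}.
\end{equation}

By symmetry let $(i,l,q)=(4,1,2)$. Put $u=r_{12}$ and $z=\sigma_1(\rho)$. The simplex $\spn{u^+,u^-}$ has the flat $A=[\rho]\cup[u]\cup A_0$, and $[u]\cup A_0$ is a flat parallel to $[\rho]$. The root $z^+\in Z(y_1)$ agrees with $y_1$ on $[\rho]$, and $y_1$ is not constant on $[u]$. So $z^+$ is not constant on $A_0$. By Lemma \ref{lem-flat}, $[z]$ consists of half of $[u]$ and half of $A_0$. Since $z\in Z(\bar y_1)$, we get $[z]=Q_2\cup Q$ with $Q\subseteq A_0$ parallel to $Q_2$. The affine span of $Q_1,Q_2,Q$ is $[u]\cup A_0$. If $Q$ were $Q_3$ or $Q_4$, then $y_4$ or $y_3$ would be constant on this flat, hence on $[\rho]$, which is false. So $Q=Q_5$ by Lemma \ref{lem-tight}(5) for $\phi'$. This proves (\ref{eq-five}).

We may assume that $b_4=r_{12}=\sigma_4(\rho)$. Then $\sigma_1(\rho)$ has support $Q_2\cup Q_5$ and is orthogonal to $b_1$. This forces $b_1=r_{34}$, say $b_1=\sigma_1(\rho')$. By (\ref{eq-five}), $\sigma_3(\rho')$ has support $Q_4\cup Q_5$. Now $w(\rho+\rho')=w(\sigma_1(\rho)+b_1)=2$, so the roots $\rho$ and $\rho'$ are disjoint. Hence $\sigma_1(\rho)^+$ and $\sigma_3(\rho')^+$ do not meet inside $[v]$, and Lemma \ref{lem-orth}(2) gives $\sigma_1(\rho)\perp\sigma_3(\rho')$. But these two roots meet exactly in $Q_5$. This contradiction completes the proof.
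\end{proof}

\begin{cor}\label{cor-dim}
A tight function of type $c$ has $\dim\spn\phi\le c_1+\dots+c_p+\lambda(c)$.
\end{cor}

\begin{proof}
For $\lambda(c)=0$ this is Proposition \ref{prop-main}(a). Otherwise passing to a residual lowers $\lambda$ by one. By (\ref{eq-e}) and Lemma \ref{lem-h}, some residual has $e(\phi)\le e(\phi_v)+1$, so induction applies.
\end{proof}

\begin{theorem}\label{thm-iff}
Let $d=s2^{k-1}-\sum_{i=1}^{s+1}2^{u_i-1}$ with $s\ge1$ and $k>u_1>\dots>u_{s+1}\ge1$. A binary $[g(k,d),k,d]$ code exists if and only if
$$u_1+\dots+u_{s+1}\le sk+|\{i\ge2\mid u_i=k-i\}|.$$
\end{theorem}

\begin{proof}
The condition says that $k\le\sum_ic_i+\lambda(c)$, so it is sufficient by Theorem \ref{thm-exist}. Conversely, Lemma \ref{lem-code} turns a code into a tight $\phi$ with $\hat\phi(y)\le s<\hat\phi(0)$ for all $y\ne0$. So no nonzero form vanishes on its support, and $\dim\spn\phi=k$. Now apply Corollary \ref{cor-dim}.
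\end{proof}

\section{Optimal binary SO codes}

We can now prove the two main theorems. Let $m$, $\Gamma$ and $d_k$ be as in (\ref{eq-dk}). The set $\Gamma$ has $m+1$ elements $\gamma_1<\dots<\gamma_{m+1}$ with sum $k-1$, and it omits at most one integer between $\gamma_1$ and $\gamma_{m+1}$. In particular $g(k,d_k)=2d_k+1$.

\begin{theorem}\label{thm-linear}
Let $k\ge5$. There is no binary $[g(k,d_k),k,d_k]$ code. For every $d>d_k$ there is a binary $[g(k,d),k,d]$ code, which can be taken doubly-even if $4\mid d$.
\end{theorem}

\begin{proof}
For $d=d_k$ we have $s=m$, $p=m+1$, $\lambda(c)=0$ and $\sum_ic_i=k-1$. So there is no code, by Theorem \ref{thm-iff}.

Let $d>d_k$, so that $s\ge m$. We check the hypothesis of Theorem \ref{thm-exist}, and may assume $p>s$. For $2\le i\le s+1$, either $c_i\ge i+1$ or $i$ is counted by $\lambda(c)$. If $s\ge m+1$, it follows that
$$c_1+\dots+c_{s+1}+\lambda(c)\ge\frac{(s+1)(s+4)}2-1\ge\frac{(m+2)(m+5)}2-1\ge k.$$
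If $s=m$, then $\sum_i2^{-c_i}<\sum_i2^{-\gamma_i}$. So there is a first index $i\le m+1$ with $c_i\ne\gamma_i$, and $c_i>\gamma_i$. For $i<l\le m+1$ we get $c_l\ge\gamma_i+1+(l-i)\ge\gamma_l$. Hence $c_1+\dots+c_{m+1}\ge k$.
\end{proof}

\begin{theorem}\label{thm-so}
Let $k\ge9$. Then
$$d_{so}(n,k)=\begin{cases}\Delta(n,k),&n>2d_k+1,\\ \Delta(n,k)-2,&n=2d_k+1.\end{cases}$$
\end{theorem}

\begin{proof}
Here $m\ge2$, $d_k>2^{k-1}$ and $4\mid d_k$. Recall from \cite{SLHK} that $d_{so}(n,k)\le\Delta(n,k)$. As in \cite{SLHK}, we also use that a generator matrix with more than $2^k$ columns has two equal columns. Deleting them preserves self-orthogonality and lowers the minimum distance by at most $2$.

We first construct a doubly-even code of length $2d_k+2$ and minimum distance at least $d_k$. In the polynomial model of Section 3, let $f_i$ be irreducible of degree $\gamma_i$, and let $F(y)$ count the $f_i$ dividing $y$. The only nonzero $y$ with $F(y)>m$ is $y_0=\prod_if_i$, where $F(y_0)=m+1$. Put $L=\{0,1,X,X+1\}$, so that $F\le1\le m-1$ on $L\setminus\{0\}$. Take each $y\ne0$ as a column
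$$m-F(y)+1_{y_0+L}(y)-1_L(y)\ge0$$
times. By the computation in Lemma \ref{lem-code}, the term $m-F$ contributes $2d_k+1$ to the length and a multiple of $4$, at least $d_k$, to each nonzero codeword. The other two terms add $1$ to the length and $0$ or $4$ to each weight. This gives the required code.

Next let $d>d_k$ be even. If $4\mid d$, Theorem \ref{thm-linear} gives an SO code of length $\tilde g(k,d)$ and minimum distance $d$. Otherwise it gives an SO code of minimum distance $d+2$ and length $g(k,d+2)=g(k,d)+3$, and deleting two equal columns brings the length down to $\tilde g(k,d)$.

If $n>2d_k+1$, then $\Delta(n,k)\ge d_k$. Padding one of these codes with zero columns gives $d_{so}(n,k)=\Delta(n,k)$. If $n=2d_k+1$, then $\Delta(n,k)=d_k$. This value is excluded by Theorem \ref{thm-linear}, and $d_{so}(n,k)$ is even. Deleting two equal columns from the code of length $2d_k+2$ shows that $d_{so}(n,k)=d_k-2$.
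\end{proof}

\begin{cor}
For $k\ge9$, the factor $\lceil\sqrt{2k+1/4}-5/2\rceil$ in (\ref{eq-old}) can be replaced by $\lceil\sqrt{2k+17/4}-7/2\rceil$, and by no smaller integer.
\end{cor}

\begin{proof}
The new factor equals $m$, and $(m-1)(2^k-1)\le2d_k+1<m(2^k-1)$.
\end{proof}

\begin{example}
For $k=5,6,7,8$ we get $d_k=6,20,44,104$, in agreement with the known optimal lengths \cite{BJV}. Table 1 compares Theorem \ref{thm-so} with (\ref{eq-old}).
\end{example}

\begin{center}
\begin{tabular}{l|rrrrrr}
\multicolumn{7}{c}{Table 1: Lengths from which $d_{so}(n,k)=\Delta(n,k)$}\\
\hline
$k$&9&10&11&12&13&14\\
\hline
$d_k$&336&800&1632&3392&7296&18688\\
Start of the range (\ref{eq-old})&1022&2046&6141&12285&24573&49149\\
Exact start $2d_k+2$&674&1602&3266&6786&14594&37378\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}

We have found the last minimum distance at which the binary Griesmer bound is not attained, for every $k\ge5$, and the last length at which $d_{so}(n,k)$ falls below $\Delta(n,k)$, for every $k\ge9$. Two questions remain. We do not determine $d_{so}(n,k)$ for all $n\le2d_k$. Also, for $s\ge2$ and $p\ge s+2$ we have only the sufficient condition of Theorem \ref{thm-exist}, and a full existence criterion for Griesmer codes in that range is still to be found.

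\end{document}
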